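\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dens}{\operatorname{dens}}

\title{The duration of high-dimensional sandpile avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an avalanche in the stationary Abelian sandpile on $\Z^d$, $d\geq5$, lasts for at least $t$ parallel update steps with probability of order $1/t$. An avalanche conditioned to last this long has radius of order $t^{1/2}$, so that the dynamical exponent is $2$. This confirms the mean-field predictions for the temporal behaviour of the Bak--Tang--Wiesenfeld model. The tail estimate holds on every transitive graph of at least quintic volume growth. We also show that, with probability bounded away from zero, a long avalanche topples no vertex twice.
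\end{abstract}

\tableofcontents

\section{Introduction}

The \textbf{Abelian sandpile model} of Bak, Tang, and Wiesenfeld \cite{BTW} and Dhar \cite{Dhar} is the standard example of self-organized criticality. Grains of sand sit on the vertices of a graph, and a vertex holding at least as many grains as it has neighbours \emph{topples}, passing one grain to each of them. Adding a grain to the stationary state sets off a cascade of topplings called an \textbf{avalanche}. The basic hypothesis of the subject is that the size, the radius, and the \textbf{duration} of an avalanche all have power law tails. Here the duration $T$ is the number of steps the avalanche takes when all unstable vertices topple simultaneously at each step.

On $\Z^d$ with $d\geq5$, avalanches are predicted to resemble critical branching random walks \cite{LU,Pri,KLGP}. For the size and the radius, this prediction is now a theorem \cite{BHJ,Hut}. For the duration it says that $\P(T\geq t)$ is of order $1/t$, and to our knowledge this has remained unproven. The difficulty is that the Abelian property, which lets one compute the size and radius using any convenient order of topplings, says little about time.

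In this paper we prove the prediction for the duration. Informally, our results are as follows.
\begin{enumerate}
\item On every transitive graph of at least quintic volume growth, $\P(T\geq t)$ is of order $1/t$.
\item A positive proportion of this probability comes from avalanches with no multiple topplings.
\item Given that $T\geq t$, the radius of the avalanche is of order $t^{1/2}$ on $\Z^d$, $d\geq5$, and of order $t$ on a nonamenable transitive graph.
\end{enumerate}

\noindent\textbf{About the proofs.}
An avalanche can be rearranged into a sequence of \emph{waves} \cite{IKP}. A single wave is described by a spanning forest, and its duration is the height of a tree in that forest. Two obstacles separate this description from the duration of the avalanche. First, an avalanche might last a long time by accumulating many short waves. Second, waves overlap in time under the parallel dynamics, and a later wave can catch up with an earlier one and speed it up. Thus an avalanche containing a long wave need not itself be long. We have no useful description of the joint law of all the waves.

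We overcome the first obstacle with a deterministic inequality: all but a few of the waves of an avalanche must cover most of a large neighbourhood of the source. This is a property of individual waves, and in high dimensions it is very unlikely, even for a wave conditioned to be long.

We overcome the second by constructing long avalanches that have only one wave. A local modification does this whenever a large wave is preceded by a wave that misses some vertex near the source. The main work is to show that this happens with positive conditional probability. Above six dimensions a first moment computation is enough. In dimensions five and six we consider all possible sources at once. We show that the sources for which the preceding wave covers a large ball fall into isolated clumps, whereas the sources of large waves are strongly clustered at every scale, so that most of the latter avoid the former.

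\subsection{Relation to other work}

\begin{itemize}
\item Avalanche durations were computed on regular trees by Dhar and Majumdar \cite{DMaj} and on complete graphs by Janowsky and Laberge \cite{JL}. For high-dimensional lattices, the mean-field exponents were supported numerically by L\"ubeck and Usadel \cite{LU} and derived heuristically by Priezzhev \cite{Pri} and by Ktitarev, L\"ubeck, Grassberger, and Priezzhev \cite{KLGP}. The relation between toppling times and tree distances goes back to Majumdar and Dhar \cite{MD}.

\item The closest rigorous results are those of J\'arai and Redig \cite{JR}, of Bhupatiraju, Hanson, and J\'arai \cite{BHJ}, and of Hutchcroft \cite{Hut}, who found the tails of the radius and size on $\Z^d$, $d\geq5$, up to constants. From \cite{Hut} one can read off that $ct^{-2}\leq\P(T\geq t)\leq Ct^{-1}\log t$ for $t\geq2$, by comparing $T$ with the radius and with the sum of the durations of the waves. (On nonamenable graphs, comparison with the radius already gives the correct lower bound.) We use several spanning forest estimates from \cite{Hut}, which are stated in Section~\ref{subsec:forests}.

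\item In lower dimensions, the corresponding forest estimates are due to Hutchcroft and Sousi \cite{HS} for $\Z^4$ and to Li, Liu, and Shiraishi \cite{LLS} for $\Z^3$.\footnote{One version of \cite{LLS} also states an exact identity between the first wave and the tree $\fT$ of Section~\ref{subsec:forests}. We do not use it. The identity holds for the sum over \emph{all} waves \cite{BHJ}, and later waves can be nontrivial, so our lower bound on the first wave needs a separate proof.} Bou-Rabee \cite{BR} recently proved that avalanches on $\Z^2$ are finite. He also studies consecutive waves by joining two trees along an edge, as we do in Section~\ref{subsec:fast}.

\item Running waves backwards in time is an idea of Dhar and Manna \cite{DMan}. The decomposition of a sparse random set into isolated clumps in Section~\ref{subsec:poly} is in the style of G\'acs \cite{Gacs} and of Durand, Romashchenko, and Shen \cite{DRS}.
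\end{itemize}

\subsection{Basic definitions}

Throughout the paper, $G=(V,E)$ is an infinite, connected, simple, transitive graph of finite degree $\kappa$, and $o$ is a fixed vertex. We always assume that $G$ has \textbf{at least quintic volume growth}, meaning that its balls satisfy $|B(o,r)|\geq cr^5$ for some $c>0$. We write $\deg_A(x)$ for the number of edges from $x$ to the set $A$, and $\Delta f(x)=\deg(x)f(x)-\sum_{y\sim x}f(y)$ for the Laplacian.

Let $H$ be a finite connected multigraph with a distinguished vertex called the sink. A \textbf{sandpile} on $H$ is a function $\eta$ from the other vertices to the nonnegative integers. A vertex $x$ is \textbf{unstable} if $\eta(x)\geq\deg(x)$, and \textbf{toppling} it replaces $\eta$ by $\eta-\Delta\one_x$, grains sent to the sink being lost. Toppling unstable vertices eventually gives a stable sandpile. Neither this sandpile nor the \textbf{odometer}, which counts the topplings at each vertex, depends on the order of topplings \cite{Dhar}. A nonempty set $F$ of non-sink vertices is \textbf{forbidden} for $\eta$ if $\eta(x)<\deg_F(x)$ for every $x\in F$. A stable sandpile with no forbidden set is \textbf{recurrent}, and $\cR(H)$ denotes the set of recurrent sandpiles.

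For finite $\Lambda\subset V$, let $G_\Lambda$ be obtained by identifying $V\setminus\Lambda$ to a sink and deleting loops, and let $\nu_\Lambda$ be the uniform measure on $\cR(G_\Lambda)$. Under our hypotheses, $\nu_\Lambda$ converges weakly along every exhaustion of $G$ to the same automorphism-invariant limit \cite{AJ,JR,JW}. Sample $\eta$ from this limit, add a grain at $o$, and at each time step topple every unstable vertex once. The \textbf{duration} $T$ is the number of steps at which some vertex topples. The \textbf{size} $S$ is the total number of topplings, and the \textbf{radius} $R$ is the greatest distance from $o$ of a vertex that topples.

\subsection{The duration exponent}

Our main result is the following. We write $\preceq$, $\succeq$, and $\asymp$ for relations that hold up to positive factors depending only on $G$.

\begin{theorem}[Mean-field duration]\label{thm:main}
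Let $G$ be a transitive graph of at least quintic volume growth, such as $\Z^d$ with $d\geq5$. Then
\[
\P(T\geq t)\asymp t^{-1}
\]
for every $t\geq1$.
\end{theorem}

In the notation of the physics literature, this says that $\tau_t=2$. The lower bound is a consequence of the following stronger statement.

\begin{theorem}\label{thm:single}
Under the same hypotheses,
\[
\P\bigl(T\geq t,\ S\geq t^2,\text{ and no vertex topples twice}\bigr)\succeq t^{-1}
\]
for every $t\geq1$.
\end{theorem}

We do not prove that $t\,\P(T\geq t)$ converges, and our methods do not determine the duration exponent in dimensions $d\leq4$.

\subsection{The dynamical exponent}

Unlike the duration exponent, the relation between time and distance depends on the geometry of the graph.

\begin{theorem}[Dynamical exponent]\label{thm:dynamical}
Suppose either that $G=\Z^d$ with $d\geq5$ and $\mathsf z=2$, or that $G$ is a nonamenable transitive graph and $\mathsf z=1$. Then there is a constant $C$ such that
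\[
\P\Bigl(\lambda^{-1}t^{1/\mathsf z}\leq R\leq\lambda t^{1/\mathsf z}\Bigm|T\geq t\Bigr)\geq1-C\lambda^{-1/2}
\]
for every $t\geq2$ and $\lambda\geq1$.
\end{theorem}

\subsection*{Notation}

We write $X$ for simple random walk on $G$, $p_k$ for its (symmetric) transition probabilities, $\bG=\sum_{k\geq0}p_k$ for its Green function, and $g=\bG(o,o)$. For $A\subseteq V$ we set
\[
\theta_j(z,A)=\sum_{x\in A}p_j(z,x).
\]
The number of spanning trees of $H$ is $\tau(H)$, the subgraph induced by $A$ is $G[A]$, and $G_\Lambda-A$ is $G_\Lambda$ with the vertices of $A$ deleted. An event is \textbf{local} if it depends on finitely many heights.

\section{Background}

\subsection{Random walks and spanning forests}\label{subsec:forests}

On a transitive graph, $|B(o,r)|\succeq r^d$ implies $p_k(x,y)\preceq k^{-d/2}$ for $k\geq1$. Moreover, a transitive graph has either polynomial growth or growth faster than every polynomial. See \cite[Corollary 14.5 and Theorem 5.11]{Woess}. Thus $p_k(x,y)\preceq k^{-5/2}$, and at least one of the following holds:
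\begin{equation}\label{eq:dichotomy}
p_k(x,y)\preceq k^{-7/2},\qquad\text{or}\qquad|B(o,r)|\preceq r^D\text{ for some integer }D.
\end{equation}
Since $p_k(z,x)=0$ for $k<d(z,x)$, we also have
\begin{equation}\label{eq:bubble}
\sum_{k\geq j}(k+1)p_k(z,x)\preceq\bigl(j\vee d(z,x)\bigr)^{-1/2}\qquad\text{for }j\geq1.
\end{equation}

We refer to \cite{BLPS,LP} for uniform spanning forests and Wilson's algorithm. Let $Z\subseteq\Lambda$ be finite. In the uniform spanning tree of $G_\Lambda$, the \textbf{past} $\fP_\Lambda(Z)$ is the set of vertices whose path to the sink meets $Z$. In the uniform spanning forest of $G_\Lambda$ rooted at $Z$ and the sink, we let $\fT_{\Lambda,Z}$ be the union of the trees rooted in $Z$. Their infinite-volume counterparts are the past $\fP(Z)$ in the oriented wired uniform spanning forest and, for $Z=\{o\}$, the component $\fT$ of $o$ in the \textbf{$o$-wired uniform spanning forest} $\fF_o$. The latter forest is generated by Wilson's algorithm rooted at $o$ and at infinity.

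For a rooted tree, let $h$ denote its number of generations, that is, one plus the greatest depth of a vertex. By \cite[Theorems 1.1 and 7.1]{Hut},
\begin{equation}\label{eq:tails}
\P(|\fP(o)|\geq n)\asymp\P(|\fT|\geq n)\asymp n^{-1/2}\qquad\text{and}\qquad\P(h(\fT)\geq s)\preceq s^{-1}
\end{equation}
for all $n\geq1$ and $s>0$. By \cite[Proposition 6.2]{Hut}, the expected number of vertices of $\fT$ of depth at most $k$ is $O(k+1)$. Markov's inequality therefore gives
\begin{equation}\label{eq:short}
\P\bigl(|\fT|\geq n,\ h(\fT)<s\bigr)\preceq s/n
\end{equation}
for all $n\geq1$ and $s>0$, the event being empty when $s\leq1$.

In particular, $\fP(Z)$ and $\fT$ are almost surely finite. The event that either of them takes a given finite value depends on finitely many oriented edges. Hence the laws of $\fP_\Lambda(Z)$ and $\fT_{\Lambda,o}$ converge to those of $\fP(Z)$ and $\fT$ \emph{in total variation} along every exhaustion.

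We also need the following stochastic domination property \cite[Lemma 2.1]{Hut}. Let $\Gamma$ be the union of $o$ and the oriented paths in $\fF_o$ emanating from finitely many given vertices. Conditionally on $\Gamma$, the tree of $\fF_o\setminus\Gamma$ hanging from any vertex $u\in\Gamma$ is stochastically dominated by the component of $u$ in $\fF_u$. Writing $\Gamma_0$ for the set of vertices of $\Gamma$ in $\fT$, it follows that
\begin{equation}\label{eq:dom}
\P(h(\fT)\geq s\mid\Gamma)\preceq|\Gamma_0|s^{-1}\qquad\text{and}\qquad\P(|\fT|\geq n\mid\Gamma)\preceq|\Gamma_0|n^{-1/2}.
\end{equation}
Indeed, if $h(\fT)\geq s$ then either $|\Gamma_0|\geq s/2$ or one of the trees hanging from $\Gamma_0$ has at least $s/2$ generations. For the second bound, use the subadditivity of $x\mapsto x\wedge n$, the estimate $\E[|\fT|\wedge n]\preceq n^{1/2}$, and Markov's inequality.

Finally, let $\ell(x)$ be the depth of $x$ if $x\in\fT$, and zero otherwise. By Wilson's algorithm,
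\begin{equation}\label{eq:depth}
\P(x\in\fT)\leq\bG(x,o)\qquad\text{and}\qquad\E[\ell(x)^q]\leq\sum_{k\geq1}k^qp_k(x,o)\quad\text{for }q>0.
\end{equation}
The same bounds hold for $\fT_{\Lambda,o}$ and its depth function $\ell_\Lambda$.

\subsection{Recurrent sandpiles}

We use three classical facts \cite{Dhar,MD}; see \cite{Jarai} for proofs.
\begin{enumerate}
\item[(R1)] $|\cR(H)|=\tau(H)$. This remains true, with both sides zero, if $H$ is disconnected.
\item[(R2)] Adding a fixed nonnegative configuration and stabilizing permutes $\cR(H)$.
\item[(R3)] Given $\eta\in\cR(H)$, send one grain from the sink along each of its edges and topple in parallel. Then every vertex topples exactly once. There is a bijection from $\cR(H)$ to the spanning trees of $H$ under which the time at which a vertex topples is its distance from the sink in the tree.
\end{enumerate}
The next lemma is a form of the least action principle \cite{FLP}.

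\begin{lemma}\label{lem:comparison}
Let $v,w$ be integer-valued functions on a finite graph, and let $\varphi$ be an integer-valued function on a set $Y$ of its vertices. Suppose that $w\leq v$ off $Y$, that $\varphi+\Delta w<\deg$ on $Y$, and that no subset of $Y$ is forbidden for $\varphi+\Delta v$. Then $w\leq v$.
\end{lemma}

\begin{proof}
Otherwise the set $F$ on which $w-v$ is maximal lies in $Y$. On $F$ we have $\Delta(w-v)\geq\deg-\deg_F$, and hence $\varphi+\Delta v<\deg_F$, a contradiction.
\end{proof}

\subsection{Waves}

The material of this subsection is essentially contained in \cite{IKP,JR,JW,BHJ}. We give proofs since we need versions with several sources and with toppling times.

Fix finite sets $Z\subseteq\Lambda$ and write $\cR=\cR(G_\Lambda)$. Let $\cR_Z$ be the set of stable sandpiles on $\Lambda\setminus Z$ with no forbidden set, which are the recurrent sandpiles when $Z$ is identified with the sink. Let $\mu_Z=\mu_{\Lambda,Z}$ be the uniform measure on $\cR_Z$. By (R1), the matrix-tree theorem, and Jacobi's identity, $|\cR_Z|/|\cR|$ is the principal minor of the inverse Dirichlet Laplacian of $\Lambda$ indexed by $Z$. It is at most $(g/\kappa)^{|Z|}$ by Hadamard's inequality, and is at least $1/\kappa$ if $|Z|=1$. Restriction maps $\cR$ to $\cR_Z$ and is at most $\kappa^{|Z|}$-to-one, so that
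\begin{equation}\label{eq:density}
\nu_\Lambda\bigl(\eta|_{\Lambda\setminus Z}\in\mathcal A\bigr)\leq g^{|Z|}\mu_Z(\mathcal A)\qquad\text{for every }\mathcal A\subseteq\cR_Z.
\end{equation}
We will usually omit such restrictions from the notation.

Given $\xi\in\cR_Z$, send one grain along each edge leaving $Z$ and stabilize $\Lambda\setminus Z$. Call the result $a_Z\xi$. By (R2), $a_Z$ is a permutation of $\cR_Z$. By (R3) and the Abelian property, no vertex topples twice. The \textbf{wave} $W_Z(\xi)$ is the union of $Z$ and the set of toppled vertices, so that $a_Z\xi=\xi-\Delta\one_{W_Z(\xi)}$ on $\Lambda\setminus Z$. Say that $A\subseteq\Lambda$ is \textbf{closed} for $\xi$ if $\xi+\deg_A<\kappa$ on $\Lambda\setminus A$. Then $W_Z(\xi)$ is the smallest closed set containing $Z$, since no vertex outside such a set can be the first to topple.

In the other direction, let $K_Z(\xi)$ be the largest set $A$ such that $Z\subseteq A\subseteq\Lambda$ and $\xi<\deg_A$ on $A\setminus Z$. It exists because this family of sets is closed under unions. The next lemma shows that $K_Z(\xi)$ is the \emph{preceding} wave. When $Z=\{o\}$ we drop the subscripts on $a$, $W$, and $K$. We write $h(\xi)$ for the number of parallel steps in the wave, counting the toppling of $o$ as the first step.

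\begin{lemma}\label{lem:waves}
The following hold.
\begin{enumerate}
\item $K_Z(a_Z\xi)=W_Z(\xi)$. Consequently, $a_Z^{-1}\xi=\xi+\Delta\one_{K_Z(\xi)}$ on $\Lambda\setminus Z$.
\item Under $\mu_Z$, both $K_Z$ and $W_Z$ are distributed as the vertex set of $\fT_{\Lambda,Z}$. Given $W_Z(\xi)=A$, the restriction of $\xi$ to $\Lambda\setminus A$ is uniform on $\cR(G_\Lambda-A)$.
\item Under $\mu_o$, the pair $(W(\xi),h(\xi))$ is distributed as the vertex set and the number of generations of $\fT_{\Lambda,o}$.
\item Under $\nu_\Lambda$, the set $K_Z$ is distributed as $\fP_\Lambda(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It follows from the definition that $K_Z(\zeta)=A$ if and only if $\zeta<\deg_A$ on $A\setminus Z$ and $\zeta-\deg_A$ has no forbidden set in $\Lambda\setminus A$. (The second condition implies that $\zeta-\deg_A\geq0$ there.) In this case every forbidden set of $\zeta$ lies in $A$. If $A=W_Z(\xi)$ and $\zeta=a_Z\xi$, then
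\begin{equation}\label{eq:zeta}
\zeta=\xi-\kappa+\deg_A\text{ on }A\setminus Z\qquad\text{and}\qquad\zeta-\deg_A=\xi\text{ on }\Lambda\setminus A,
\end{equation}
which proves item 1.

By the same characterization, the $\zeta\in\cR_Z$ with $K_Z(\zeta)=A$ correspond bijectively to pairs consisting of a recurrent sandpile $\zeta|_{A\setminus Z}$ on $G[A]$ with sink $Z$, and a recurrent sandpile $\zeta-\deg_A$ on $G_\Lambda-A$. By (R1), the number of such pairs is the number of forests in which $\fT_{\Lambda,Z}$ has vertex set $A$. Together with item 1 and \eqref{eq:zeta}, this gives item 2.

By \eqref{eq:zeta}, a vertex $y\in A\setminus\{o\}$ becomes unstable during the wave exactly when $\zeta(y)$ plus the number of its toppled neighbours reaches $\deg_A(y)$. The wave therefore evolves as the process in (R3) for $\zeta$ on $G[A]$ with sink $o$. This gives item 3.

Finally, the $\eta\in\cR$ with $K_Z(\eta)=A$ correspond to pairs in $\cR(H_A)\times\cR(G_\Lambda-A)$, where $H_A$ is $G[A]$ together with an edge to the sink for each edge from $Z$ to $V\setminus A$. There are $\tau(H_A)\tau(G_\Lambda-A)$ such pairs, and this is also the number of spanning trees in which the past of $Z$ is $A$.
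\end{proof}

Now add a grain at $o$ to $\eta\in\cR$. If $\eta(o)<\kappa-1$ then nothing topples, and we set $N=0$. Otherwise, let $\xi_k=a^{k-1}\eta$ and $W_k=W(\xi_k)$, and let $N$ be the first $k$ for which $W_k$ misses a neighbour of $o$. Performing the waves $W_1,\ldots,W_N$ in turn stabilizes $\eta+\one_o$, and $o$ holds exactly $\kappa$ grains at the start of each. The odometer is therefore $\sum_{k\leq N}\one_{W_k}$.

The configuration $\xi_k$ determines the final state of the avalanche, and hence determines $\eta$ by (R2). It also determines $N-k$. Thus $(\eta,k)\mapsto\xi_k$ is injective, and
\begin{equation}\label{eq:wavesum}
\E_{\nu_\Lambda}\sum_{k=1}^Nf(\xi_k)\leq\frac{|\cR_o|}{|\cR|}\,\E_{\mu_o}f\leq g\,\E_{\mu_o}f\qquad\text{for every }f\geq0.
\end{equation}

\begin{lemma}\label{lem:schedule}
In finite volume, $T\leq\sum_{k=1}^Nh(\xi_k)$, with equality if $N=1$.
\end{lemma}

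\begin{proof}
Let $u_s$ be the odometer after $s$ steps of the parallel dynamics. Let $\tilde u_s$ be the odometer after $s$ steps when the waves are performed in turn, each of them in parallel. Suppose that $\tilde u_s\leq u_s$. If $x$ is unstable at time $s$ in the second schedule and $\tilde u_s(x)=u_s(x)$, then it is also unstable in the first. Hence $\tilde u_{s+1}\leq u_{s+1}$, and by induction the parallel dynamics finishes no later. If $N=1$ then $o$ never becomes unstable again, and the schedules coincide.
\end{proof}

\section{The density of waves near their sources}

In this section we show that a wave is unlikely to cover a substantial part of a large neighbourhood of its source. For later use we allow many sources, and obtain a bound that is exponentially small in their number.

\begin{lemma}\label{lem:thin}
There is an absolute constant $\delta>0$ with the following property. Let $Z\subseteq\Lambda$ be finite and let $j,m\geq1$ be integers such that
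\begin{equation}\label{eq:sparse}
m\sum_{z\in Z}\sum_{k\geq j}(k+1)p_k(z,x)\leq\delta\qquad\text{for every }x\in V.
\end{equation}
For each $z\in Z$, sample $m$ points with law $p_j(z,\cdot)$, independently of each other and of the forest. Let $\mathcal E$ be the event that at least a quarter of these $m|Z|$ points belong to $\fT_{\Lambda,Z}$. Then $\P(\mathcal E)\leq e^{-m|Z|}$. The same holds for $\fT$ when $Z=\{o\}$.
\end{lemma}

If $\sum_z\theta_j(z,\fT_{\Lambda,Z})\geq|Z|/2$, then the proportion of sampled points in $\fT_{\Lambda,Z}$ has conditional mean at least $1/2$ given the forest, so that $\mathcal E$ has conditional probability at least $1/3$. Thus \eqref{eq:sparse} also implies that
\begin{equation}\label{eq:cover}
\P\Bigl(\sum_{z\in Z}\theta_j(z,\fT_{\Lambda,Z})\geq\frac{|Z|}{2}\Bigr)\leq3e^{-m|Z|}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Put $\bar m=m|Z|$. Let $X^1,\ldots,X^{\bar m}$ be independent random walks, with $m$ of them started at each point of $Z$, and let $z_i=X^i_0$. Take $X^i_j$ as the $i$th sampled point, and begin Wilson's algorithm with the walks $(X^i_k)_{k\geq j}$ in order. Given the sampled points, these are independent random walks, so the forest is indeed independent of those points.

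Let $I_i$ be the indicator that $(X^i_k)_{k\geq j}$ meets $Z$ or the trace of one of $X^1,\ldots,X^{i-1}$. If $X^i_j\in\fT_{\Lambda,Z}$ then $I_i=1$. Let $q_i=\P(I_i=1\mid X^1,\ldots,X^{i-1})$, and define
\[
f(x)=\sum_{i=1}^{\bar m}\sum_{k\geq j}p_k(z_i,x)\qquad\text{and}\qquad A_i=\sum_{k\geq0}f(X^i_k).
\]
Bounding hitting probabilities by expected numbers of visits gives
\[
\sum_iq_i\leq\sum_{z\in Z}f(z)+\sum_iA_i.
\]
By \eqref{eq:sparse} and the symmetry of $p_k$, we have $f\leq\delta$ and $\sum_y\bG(x,y)f(y)\leq\delta$ for every $x$. As in Khas'minskii's lemma, ordering the times and using the Markov property gives $\E[A_i^l]\leq l!\,\delta^l$ for all $l\geq1$. Taking $\lambda=1/(2\delta)$, we obtain $\E e^{\lambda A_i}\leq2$. Since the $A_i$ are independent,
\[
\E e^{\lambda\sum_iq_i}\leq e^{|Z|/2}2^{\bar m}\leq4^{\bar m}.
\]
On the other hand, successive conditioning and the inequality $1+\lambda q_i\leq e^{\lambda q_i}$ show that
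\[
\E\bigl[(1+\lambda)^{\sum_iI_i}e^{-\lambda\sum_iq_i}\bigr]\leq1.
\]
By Cauchy--Schwarz, $\E(1+\lambda)^{\sum_iI_i/2}\leq2^{\bar m}$. Hence $\P(\mathcal E)\leq2^{\bar m}(1+\lambda)^{-\bar m/8}$, which is at most $e^{-\bar m}$ if $\delta$ is small enough.
\end{proof}

We next show that high density remains unlikely when the tree is conditioned to be tall.

\begin{lemma}\label{lem:tall}
There is a constant $c>0$ such that
\[
\P\bigl(\theta_j(o,\fT)\geq1/2,\ h(\fT)\geq s\bigr)\preceq e^{-c\sqrt j}s^{-1}
\]
for every $j\geq0$ and $s>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tails} we may assume that $j$ is large. By \eqref{eq:bubble}, condition \eqref{eq:sparse} holds for $Z=\{o\}$ and some $m\asymp\sqrt j$. Let $y_1,\ldots,y_m$ be the sampled points, and let $\Gamma$ consist of $o$ and the paths emanating from them in $\fF_o$. The event $\mathcal E$ is determined by these points and $\Gamma$. By the observation preceding \eqref{eq:cover}, the estimate \eqref{eq:dom}, and H\"older's inequality, the probability in question is at most
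\[
3\,\P\bigl(\mathcal E,\ h(\fT)\geq s\bigr)\preceq s^{-1}\E\bigl[|\Gamma_0|\one_{\mathcal E}\bigr]\leq s^{-1}e^{-m/5}\,\E\bigl[|\Gamma_0|^{5/4}\bigr]^{4/5}.
\]
We have $|\Gamma_0|\leq1+\sum_i\ell(y_i)$, and \eqref{eq:depth} gives
\[
\E[\ell(y_i)^{5/4}]\leq\sum_{k\geq1}k^{5/4}p_{j+k}(o,o)\preceq\sum_{k\geq1}k^{-5/4}\preceq1.
\]
Thus $\E[|\Gamma_0|^{5/4}]^{4/5}\preceq m$, and the claim follows.
\end{proof}

\section{Upper bounds for the duration}

In this section we prove the upper bound of Theorem~\ref{thm:main}. We then deduce Theorem~\ref{thm:dynamical}, assuming the lower bound. For a finite set $A$, define
\[
\chi(A)=\min\{j\geq1:\theta_j(o,A)<1/2\}.
\]
The following deterministic lemma is all that we need to know about the dependence between waves.

\begin{lemma}\label{lem:budget}
The waves of every finite-volume avalanche satisfy $\sum_{k=1}^N\chi(W_k)^{-3}\leq4$.
\end{lemma}

\begin{proof}
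Extend the odometer $u=\sum_k\one_{W_k}$ by zero to all of $V$, and let $\eta'$ be the final state. We have $\Delta u=\eta+\one_o-\eta'\leq\kappa$ on $\Lambda$ and $\Delta u\leq0$ off $\Lambda$. Thus $\E_ou(X_j)$ decreases by at most one at each step. Since $u(o)=N$,
\[
\sum_{k=1}^N\bigl(1-\theta_j(o,W_k)\bigr)=u(o)-\E_ou(X_j)\leq j.
\]
It follows that at most $2j$ waves have $\chi(W_k)=j$, and $\sum_{j\geq1}2j^{-2}\leq4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $T\geq t$, then by Lemmas~\ref{lem:schedule} and~\ref{lem:budget} some wave satisfies $h(\xi_k)\chi(W_k)^3\geq t/4$. If also $R\leq\rho$, then this wave lies in $B(o,\rho)$. The event $\{T\geq t,R\leq\rho\}$ is local for each $\rho\in[0,\infty]$. Applying \eqref{eq:wavesum} and Lemma~\ref{lem:waves} and letting $\Lambda\uparrow V$, we obtain
\begin{equation}\label{eq:reduction}
\P(T\geq t,\ R\leq\rho)\leq g\,\P\bigl(h(\fT)\chi(\fT)^3\geq t/4,\ \fT\subseteq B(o,\rho)\bigr).
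\end{equation}
If $\chi(\fT)=j$ then $\theta_{j-1}(o,\fT)\geq1/2$. Hence Lemma~\ref{lem:tall} gives, for every integer $J\geq0$,
\begin{equation}\label{eq:largechi}
\P\bigl(h(\fT)\chi(\fT)^3\geq t/4,\ \chi(\fT)>J\bigr)\preceq\frac1t\sum_{j>J}j^3e^{-c\sqrt{j-1}}\preceq\frac{1}{(J+1)^6\,t}.
\end{equation}
The claim follows by taking $\rho=\infty$ and $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamical} given Theorem~\ref{thm:main}]
On $\Z^d$, $d\geq5$, we have $\P(R\geq r)\preceq r^{-2}$ by \cite[Theorem 1.7]{Hut}. On any graph we have $R\leq T$, and hence $\P(R\geq r)\preceq r^{-1}$. In both cases of the theorem it follows that $\P(R>\lambda t^{1/\mathsf z}\mid T\geq t)\preceq\lambda^{-\mathsf z}$.

For the other direction, let $U(\rho)=\sum_{x\in B(o,\rho)}\bG(o,x)$. If $h(\fT)\geq s$, then at least $s/2$ vertices on a longest branch of $\fT$ are the roots of subtrees with at least $s/2$ generations. By stochastic domination, \eqref{eq:tails}, and \eqref{eq:depth}, a given vertex $x$ is the root of such a subtree of $\fT$ with probability $O(\bG(o,x)/s)$. Markov's inequality yields
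\[
\P\bigl(h(\fT)\geq s,\ \fT\subseteq B(o,\rho)\bigr)\preceq U(\rho)s^{-2}.
\]
We apply this with $s=t/(4J^3)$, combine it with \eqref{eq:reduction} and \eqref{eq:largechi}, and divide by $\P(T\geq t)$. This shows that $\P(R\leq\rho\mid T\geq t)\preceq J^{-6}+J^6U(\rho)/t$ for all $J\geq1$. Optimizing over $J$,
\[
\P(R\leq\rho\mid T\geq t)\preceq\bigl(U(\rho)/t\bigr)^{1/2},
\]
the bound being trivial when $U(\rho)\geq t$.

For $\rho\geq1$ we have $U(\rho)\preceq\rho^{\mathsf z}$. On $\Z^d$ this follows from $\bG(0,x)\preceq(1+|x|)^{2-d}$. In the nonamenable case it follows by summing $\theta_k(o,B(o,\rho))\leq1\wedge\bigl(|B(o,\rho)|e^{-ck}\bigr)$ over $k$. Now take $\rho=\lambda^{-1}t^{1/\mathsf z}$. If $\rho\geq1$ we obtain a bound of order $\lambda^{-\mathsf z/2}$. If $\rho<1$ there is nothing to prove, since $T\geq2$ implies $R\geq1$.
\end{proof}

\section{Lower bounds for the duration}

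In this section we prove Theorem~\ref{thm:single}, which completes the proof of Theorem~\ref{thm:main}. The key input is the following statement about two consecutive waves.

\begin{proposition}\label{prop:key}
There exist $r\geq1$ and $c>0$ such that for every $n\geq1$ there is an exhaustion $(\Lambda_i)$ of $G$ with
\[
\liminf_{i\to\infty}\mu_{\Lambda_i,o}\bigl(|W(\xi)|\geq n,\ B(o,r)\not\subseteq K(\xi)\bigr)\geq cn^{-1/2}.
\]
\end{proposition}

We prove the proposition in Section~\ref{sec:consecutive}. To deduce Theorem~\ref{thm:single} we make two local modifications. The first turns a large wave into the first wave of an avalanche, and the second makes it the last wave as well.

In infinite volume, let $W_1$ be the set of vertices that topple when $o$ is allowed to topple at most once. In both finite and infinite volume we take $W_1=\emptyset$ if nothing topples. The event $\{|W_1|\geq n\}$ is local.

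\begin{lemma}\label{lem:first}
We have $\P(|W_1|\geq n)\succeq n^{-1/2}$ for every $n\geq1$.
\end{lemma}

\begin{proof}[Proof given Proposition~\ref{prop:key}]
Suppose that $B(o,r)\subseteq\Lambda$ and that $\xi\in\cR_o$ belongs to the event in the proposition. Choose $w\in B(o,r)\setminus K(\xi)$ and a geodesic $\gamma$ from $o$ to $w$. Let $\eta$ be equal to $\kappa-1$ on $\gamma$ and to $\xi$ elsewhere.

We claim that $\eta\in\cR$. Suppose that $F$ is forbidden for $\eta$. Since $\xi\leq\eta$ off $o$, the definition of $K$ gives $F\cup\{o\}\subseteq K(\xi)$. A vertex of $F$ of height $\kappa-1$ has all its neighbours in $F$. Thus if $F$ met $\gamma$ it would contain $w$, which is impossible. Hence $F$ avoids $\gamma$ and is forbidden for $\xi$, which is also impossible.

Every set that contains $o$ and is closed for $\eta$ is closed for $\xi$, so the first wave of $\eta$ contains $W(\xi)$. The map $\xi\mapsto\eta$ is at most $\kappa^{|B(o,r)|}$-to-one, and $|\cR_o|/|\cR|\geq1/\kappa$. The lemma follows by taking the limit along $(\Lambda_i)$.
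\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single} given Proposition~\ref{prop:key}]
Applying \eqref{eq:short} and Lemma~\ref{lem:tall} with $s=n^{1/2}e^{-c\sqrt j/2}$, we have
\[
\P\bigl(|\fT|\geq n,\ B(o,j)\subseteq\fT\bigr)\preceq\frac sn+\frac{e^{-c\sqrt j}}{s}\preceq e^{-c\sqrt j/2}n^{-1/2}.
\]
By \eqref{eq:wavesum} and Lemma~\ref{lem:first}, we may therefore fix $j$, independently of $n$, such that
\begin{equation}\label{eq:firstthin}
\liminf_{\Lambda\uparrow V}\nu_\Lambda\bigl(|W_1|\geq n,\ B(o,j)\not\subseteq W_1\bigr)\succeq n^{-1/2}.
\end{equation}

Let $\eta$ belong to this event. Take a geodesic from $o$ to a nearest vertex outside $W_1$, and remove its last vertex. This gives a path $\gamma\subseteq W_1\cap B(o,j)$ from $o$ to a vertex $z$ with a neighbour outside $W_1$. Let $\tilde\eta$ be obtained from $\eta$ by raising all heights on $\gamma$ to $\kappa-1$. Raising heights creates no forbidden sets, so $\tilde\eta\in\cR$.

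We claim that $W_z(\tilde\eta)=W_1$. The set $W_1$ contains $z$, and it is closed for $\tilde\eta$ because no height outside it has changed. Conversely, a set that contains $z$ and is closed for $\tilde\eta$ must contain all of $\gamma$, and hence $o$. It is also closed for $\eta$, and so contains $W_1$. This proves the claim. Since $z$ has a neighbour outside $W_1$, adding a grain to $\tilde\eta$ at $z$ causes an avalanche whose only wave is $W_1$.

Let $\mathcal A_z$ be the event that the avalanche started at $z$ has exactly one wave, and that this wave has at least $n$ vertices. The map $\eta\mapsto\tilde\eta$ is at most $\kappa^{|B(o,j)|}$-to-one, so \eqref{eq:firstthin} gives
\[
\liminf_{\Lambda\uparrow V}\sum_{z\in B(o,j)}\nu_\Lambda(\mathcal A_z)\succeq n^{-1/2}.
\]
On $\mathcal A_z$, the duration $T_z$ of this avalanche equals the duration of its wave by Lemma~\ref{lem:schedule}. Thus \eqref{eq:wavesum}, Lemma~\ref{lem:waves}, and \eqref{eq:short}, applied at $z$, give
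\[
\limsup_{\Lambda\uparrow V}\nu_\Lambda(\mathcal A_z,\ T_z<t)\preceq t/n.
\]
Taking $n=\lceil Ct^2\rceil$ for a sufficiently large constant $C\geq1$, we deduce that
\[
\liminf_{\Lambda\uparrow V}\sum_{z\in B(o,j)}\nu_\Lambda(\mathcal A_z,\ T_z\geq t)\succeq t^{-1}.
\]
For each $k\geq1$, the event in this sum implies the local event that the avalanche at $z$ has duration at least $t$, has size at least $t^2$, and topples no vertex twice in its first $k$ steps. Let $\Lambda\uparrow V$, use automorphism invariance, and then let $k\to\infty$.
\end{proof}

\section{Consecutive waves}\label{sec:consecutive}

In this section we prove Proposition~\ref{prop:key}, treating the two cases of \eqref{eq:dichotomy} in turn.

\subsection{Graphs with fast heat kernel decay}\label{subsec:fast}

The following lemma holds in both cases, but is useful only above six dimensions.

\begin{lemma}\label{lem:join}
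For every $x\in\Lambda$ and $n\geq1$,
\[
\mu_o\bigl(x\in K(\xi)\setminus W(\xi),\ |W(\xi)|\geq n\bigr)\leq\E\bigl[\ell_\Lambda(x)\one(|\fT_{\Lambda,o}|\geq n)\bigr].
\]
\end{lemma}

\begin{proof}
Condition on $W(\xi)=A$, where $x\notin A$. Let $H=G_\Lambda-A$, with Dirichlet Laplacian $\Delta_H$, and let $\sigma=\deg_A$ on $\Lambda\setminus A$. By Lemma~\ref{lem:waves}, the restriction of $\xi$ to $\Lambda\setminus A$ is uniform on $\cR(H)$. By (R2) there is a unique $\xi'\in\cR(H)$ such that $\xi'+\sigma$ stabilizes in $H$ to this restriction, and $\xi'$ is also uniform. If $v$ is the odometer of this stabilization, then $\xi'=\xi-\sigma+\Delta_Hv$. Taking expectations gives Dhar's formula $\E[v\mid W=A]=\Delta_H^{-1}\sigma$.

Let $F=K(\xi)\setminus A$. On $F$ we have $\xi<\deg_F+\sigma$. It follows that $\xi-\sigma+\Delta_H\one_F$ is less than the degree in $H$ at every vertex of $\Lambda\setminus A$. Lemma~\ref{lem:comparison} gives $\one_F\leq v$, so that
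\[
\mu_o\bigl(x\in K(\xi)\mid W(\xi)=A\bigr)\leq\sum_{y\in\Lambda\setminus A}\Delta_H^{-1}(x,y)\deg_A(y).
\]

By Lemma~\ref{lem:waves}, $\mu_o(W=A)=\tau(G[A])\tau(H)/|\cR_o|$. By the all-minors matrix-tree theorem, $\tau(H)\Delta_H^{-1}(x,y)$ counts the two-component spanning forests of $H$ in which $x$ and $y$ both lie in the component that does not contain the sink. Thus $|\cR_o|$ times the probability in the statement is at most the number of ways to choose the following:
\begin{itemize}
\item a set $A\ni o$ with $|A|\geq n$ and $x\notin A$, and a spanning tree of $G[A]$;
\item a two-component spanning forest of $G_\Lambda-A$ separating $x$ from the sink;
\item an edge $e$ joining $A$ to the component of $x$.
\end{itemize}
The union of these is a spanning forest of $G_\Lambda$ rooted at $o$ and the sink. The tree of $o$ contains $x$ and has at least $n$ vertices, and $e$ lies on the path from $x$ to $o$. This forest and the edge $e$ determine all the choices. Since there are $|\cR_o|$ rooted forests in total, the lemma follows.
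\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} when $p_k\preceq k^{-7/2}$]
Let $x\neq o$. By \eqref{eq:depth}, the second moments of $\ell(x)$ and of $\ell_\Lambda(x)$ are at most
\[
\sum_{k\geq d(o,x)}k^2p_k(x,o)\preceq d(o,x)^{-1/2}.
\]
In particular, the variables $\ell_\Lambda(x)$ are uniformly integrable. The right side of Lemma~\ref{lem:join} also bounds $\mu_o(x\in W,|W|\geq n)$. Applying \eqref{eq:dom} to the path emanating from $x$, we find that
\begin{align*}
\limsup_{\Lambda\uparrow V}\mu_{\Lambda,o}\bigl(x\in K,\ |W|\geq n\bigr)&\leq2\,\E\bigl[\ell(x)\one(|\fT|\geq n)\bigr]\\
&\preceq\E\bigl[\ell(x)(\ell(x)+1)\bigr]n^{-1/2}\preceq d(o,x)^{-1/2}n^{-1/2}.
\end{align*}
On the other hand, $\mu_{\Lambda,o}(|W|\geq n)\to\P(|\fT|\geq n)\succeq n^{-1/2}$. It suffices to take $r=d(o,x)$ to be a large constant.
\end{proof}

\subsection{Graphs of polynomial growth}\label{subsec:poly}

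We now suppose that $|B(o,\rho)|\preceq\rho^D$ for $\rho\geq1$. This is the case that covers $\Z^5$ and $\Z^6$. Let $r\geq4$ be an integer to be chosen later. Implicit constants in this subsection do not depend on $r$ or $n$.

For $\eta\in\cR$ and $Z\subseteq\Lambda$, run two waves from $Z$ backwards in time, setting
\[
K^1_Z=K_Z(\eta)\qquad\text{and}\qquad K^2_Z=K_Z(a_Z^{-1}\eta).
\]
Call a vertex $z\in\Lambda$ \textbf{heavy} if $|K^1_z|\geq n$, and \textbf{buried} if $B(z,r)\subseteq K^2_z$. Heavy vertices have density of order $n^{-1/2}$, and we must show that a positive proportion of them are not buried. It is not enough to know that buried vertices are rare, since $r$ cannot depend on $n$.

Let $\beta=4D+2$, $M=2\beta$, and $L_j=r^{\beta^j}$ for $j\geq0$. A \textbf{$0$-cluster at $z$} is the set $\{z\}$. A \textbf{$(j+1)$-cluster at $z$} is a union of $j$-clusters at $M$ points $z_1=z,z_2,\ldots,z_M$ whose pairwise distances lie in $[L_j^2,L_{j+1}/2]$. By induction, a $j$-cluster at $z$ is contained in $B(z,L_j)$. The $j$-clusters making up a $(j+1)$-cluster are therefore at distance at least $L_j^2/2$ from each other, and a $j$-cluster has exactly $M^j$ points.

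Let $\cB_j$ be the set of $z$ for which there is a $j$-cluster at $z$ consisting of buried vertices. Thus $\cB_0$ is the set of buried vertices, and $\cB_{j+1}\subseteq\cB_j$.

\begin{lemma}\label{lem:clusters}
If $r$ is sufficiently large, then $\nu_\Lambda(z\in\cB_j)\leq6e^{-M^j}$ for all $\Lambda$, $z$, and $j$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\Lambda$ be a $j$-cluster. We first compare the waves from a single point $z\in Z$ with those from all of $Z$. Put
\[
w=\one_{K^1_z}+\one_{K^2_z}\qquad\text{and}\qquad v=\one_{K^1_Z}+\one_{K^2_Z}.
\]
By Lemma~\ref{lem:waves}, on $\Lambda\setminus Z$ the sandpile $\eta+\Delta w=a_z^{-2}\eta$ is stable and $\eta+\Delta v=a_Z^{-2}\eta$ has no forbidden set. Moreover $w\leq2=v$ on $Z$, and both functions vanish at the sink. Hence $w\leq v$ by Lemma~\ref{lem:comparison}. If every point of $Z$ is buried, it follows that $K^1_Z\cup K^2_Z$ contains $B(z,r)$ for every $z\in Z$, and so
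\begin{equation}\label{eq:oneoftwo}
\sum_{z\in Z}\theta_r(z,K^i_Z)\geq|Z|/2\qquad\text{for some }i\in\{1,2\}.
\end{equation}

Next we verify \eqref{eq:sparse}. Given $x\in V$, let $z_0$ be a nearest point of $Z$, so that $d(z,x)\geq d(z,z_0)/2$ for all $z\in Z$. Grouping the other points of $Z$ according to the smallest subcluster that they share with $z_0$, we get
\[
\sum_{z\in Z}\bigl(r\vee d(z,x)\bigr)^{-1/2}\leq r^{-1/2}+\sum_{i\geq0}\frac{2M^{i+1}}{L_i}\preceq r^{-1/2}.
\]
By \eqref{eq:bubble}, condition \eqref{eq:sparse} holds with time parameter $r$ and some $m\asymp\sqrt r$, provided that $r$ is large. Under $\mu_Z$, each of $K^1_Z$ and $K^2_Z$ is distributed as the vertex set of $\fT_{\Lambda,Z}$. Thus \eqref{eq:oneoftwo}, \eqref{eq:cover}, and \eqref{eq:density} give
\[
\nu_\Lambda(Z\subseteq\cB_0)\leq6\bigl(ge^{-m}\bigr)^{M^j}.
\]

Finally, the number $c_j$ of $j$-clusters at a given vertex satisfies $c_0=1$ and $c_{j+1}\leq(|B(o,L_{j+1})|c_j)^M$. Since $M=2\beta$,
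\[
M^{-j}\log c_j\leq\sum_{i\geq1}M^{1-i}\log|B(o,L_i)|\preceq\log r.
\]
A union bound completes the proof, since $m\asymp\sqrt r$ grows faster than $\log r$.
\end{proof}

The next lemma expresses the clustering of heavy vertices. A suitable ball is much less likely to have a large past than a union bound over its vertices would suggest. Write $\partial B(o,\rho)$ for the set of vertices at distance exactly $\rho$ from $o$.

\begin{lemma}\label{lem:ballpast}
For every $L\geq16$ there is an integer $\rho\in[L/8,L/4]$ such that $|\partial B(o,\rho)|\preceq L^{-1/2}|B(o,\rho)|$ and
\[
\P\bigl(|\fP(B(o,\rho))|\geq n\bigr)\preceq|B(o,\rho)|\,L^{-1/2}n^{-1/2}\qquad\text{for every }n\geq1.
\]
\end{lemma}

\begin{proof}
We have $|\partial B(o,\rho)|/|B(o,\rho)|\leq\log|B(o,\rho)|-\log|B(o,\rho-1)|$. By polynomial growth, the sum of these terms over $\rho\in[L/8,L/4]$ is $O(\log L)$. Hence one of them is $O(L^{-1}\log L)$, which gives the first claim.

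Let $Q=B(o,\rho)$. The past of $Q$ is contained in the union of $Q$ and the pasts of the vertices of $\partial B(o,\rho)$. By \eqref{eq:tails},
\[
\E\bigl[|\fP(Q)|\wedge n\bigr]\leq\bigl(|Q|\wedge n\bigr)+|\partial B(o,\rho)|\,\E\bigl[|\fP(o)|\wedge n\bigr]\preceq\bigl(|Q|^{1/2}+|\partial B(o,\rho)|\bigr)n^{1/2}.
\]
Since $|Q|\geq L/8$, the second claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in the case of polynomial growth]
By Lemma~\ref{lem:ballpast} there is an exhaustion by balls $\Lambda_i$ in which, for each fixed $k$, only $o(|\Lambda_i|)$ vertices of $G$ are within distance $k$ of the boundary of $\Lambda_i$. For a set $A\subseteq\Lambda_i$ defined in terms of $\eta\sim\nu_{\Lambda_i}$, write
\[
\dens(A)=\limsup_{i\to\infty}\frac{\E|A|}{|\Lambda_i|}.
\]
Recall that the laws of pasts converge in total variation along every exhaustion. By transitivity, for fixed $\rho$ the total variation distance between the laws of $\fP_\Lambda(B(x,\rho))$ and $\fP(B(x,\rho))$ therefore tends to zero as $d(x,V\setminus\Lambda)\to\infty$, uniformly in $x$ and $\Lambda$. In particular, by item 4 of Lemma~\ref{lem:waves} and \eqref{eq:tails}, the set $\cH$ of heavy vertices satisfies
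\begin{equation}\label{eq:heavy}
\lim_{i\to\infty}\frac{\E|\cH|}{|\Lambda_i|}=\P(|\fP(o)|\geq n)\geq c_*n^{-1/2}
\end{equation}
for some constant $c_*>0$.

Fix $j\geq0$ and let $\rho$ be given by Lemma~\ref{lem:ballpast} with $L=L_{j+1}$. We claim that every ball of radius $\rho$ contains at most $M|B(o,L_j^2)|$ points of $\cB_j\setminus\cB_{j+1}$. Indeed, suppose that $B(x,\rho)$ contains such a point $z$. Take a maximal subset of $\cB_j\cap B(x,\rho)$ that contains $z$ and has pairwise distances at least $L_j^2$. These distances are at most $2\rho\leq L_{j+1}/2$. Since $z\notin\cB_{j+1}$, the subset has fewer than $M$ points, and the claim follows by maximality. Summing over $x$, we obtain
\[
|B(o,\rho)|\cdot\bigl|\cH\cap(\cB_j\setminus\cB_{j+1})\bigr|\leq M|B(o,L_j^2)|\cdot\#\{x\in V:B(x,\rho)\cap\cH\neq\emptyset\}.
\]

If a ball $Q\subseteq\Lambda_i$ contains a heavy vertex $z$, then $K_Q(\eta)\supseteq K_z(\eta)$ has at least $n$ elements. By item 4 of Lemma~\ref{lem:waves}, the set $K_Q(\eta)$ is distributed as $\fP_{\Lambda_i}(Q)$. Taking expectations and applying Lemma~\ref{lem:ballpast}, we deduce that
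\[
\dens\bigl(\cH\cap(\cB_j\setminus\cB_{j+1})\bigr)\preceq L_j^{2D}L_{j+1}^{-1/2}n^{-1/2}=L_j^{-1}n^{-1/2}.
\]
Together with Lemma~\ref{lem:clusters}, this shows that for large $r$ and every $J\geq1$,
\[
\dens(\cH\cap\cB_0)\leq Cn^{-1/2}\sum_{j<J}L_j^{-1}+6e^{-M^J}.
\]
Letting $J\to\infty$ gives $\dens(\cH\cap\cB_0)\preceq r^{-1}n^{-1/2}$. We may therefore fix $r$, independently of $n$, such that $\dens(\cH\cap\cB_0)\leq c_*n^{-1/2}/2$.

Comparing with \eqref{eq:heavy}, for large $i$ we can choose $z_i\in\Lambda_i$ such that $d(z_i,V\setminus\Lambda_i)\to\infty$ and
\[
\nu_{\Lambda_i}(z_i\text{ is heavy and not buried})\geq c_*n^{-1/2}/4.
\]
Apply an automorphism taking $z_i$ to $o$, and pass to a subsequence along which the images of the $\Lambda_i$ form an exhaustion. If $\xi=a^{-1}\eta$, then $W(\xi)=K^1_o$ and $K(\xi)=K^2_o$. Thus $o$ is heavy and not buried exactly when $|W(\xi)|\geq n$ and $B(o,r)\not\subseteq K(\xi)$. Since $a$ preserves $\mu_o$, the estimate \eqref{eq:density} gives the proposition with $c=c_*/(4g)$.
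\end{proof}

\end{document}
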